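# Inductive Properties, Closure Ordinals, and Kőnig's Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kőnig's lemma bounds the length of an induction: in a finitely branching graph, the terminating states form a least fixed point that is reached after $\omega$ steps. For other inductive properties, such as fair termination, this bound fails. The least bound that holds in all systems is the *closure ordinal* of the property. We prove that, for every set functor and every formula of the coalgebraic $\mu$-calculus, a countable closure ordinal is smaller than $\omega^2$. For finitary functors, the only other possibility is $\omega_1$. Over graphs of arbitrary branching, the closure ordinals of the modal $\mu$-calculus are exactly the ordinals $\omega_1\cdot a+\omega\cdot b+c$ with $a,b,c\in\mathbb N$. Moreover, one can decide whether a formula has a closure ordinal, and compute it if so. This settles Czarnecki's problem on countable closure ordinals, together with its uncountable counterpart.

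## 1. Introduction

A state of a graph is *terminating* if no infinite path starts in it. The terminating states form the least fixed point of the operator $\Box X$ ("all successors lie in $X$"), which is built from the empty set in transfinitely many stages. Kőnig's lemma [13] says that in a finitely branching graph this construction is complete at stage $\omega$. Termination of such a graph can therefore always be proved by a ranking function into the natural numbers.

Urbat and Wißmann [17], extending a result of Adámek, Milius, and Moss [1], carry Kőnig's lemma from graphs to coalgebras for finitary functors on locally finitely presentable categories. They name termination analysis as the next direction to pursue. There, the property varies as well as the type of system: one asks for termination under a fairness assumption, or against an adversary. Such properties are least fixed points $\mu X.\varphi$ of formulas of the modal or coalgebraic $\mu$-calculus. Their stages can run beyond $\omega$ even in finitely branching graphs. This leads to the following question:

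> *Which inductive properties obey Kőnig's lemma, and how long can the other inductions run?*

The *closure ordinal* of $\varphi$ is the least stage at which the induction is complete in every system, if there is such a stage. Czarnecki [8] showed that over graphs every ordinal below $\omega^2$ is a closure ordinal, leaving open whether there are other countable ones. Gouveia and Santocanale [11] showed that $\omega_1$ is a closure ordinal and that closure ordinals are closed under sums.

Upper bounds have been harder to obtain. Afshari and Leigh [3] stated the bound $\omega^2$ for countable closure ordinals of alternation-free formulas, and their argument was corrected and extended in [2]. Niwiński, Parys, and Skrzypczak [15] proved a dichotomy for well-founded witnesses of MSO formulas. They derived the bound $\omega^2$ for formulas in which $X$ lies in the scope of no other fixed-point operator. To our knowledge, the general case has remained open.

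Our first result (Theorem 4.1) covers all formulas and all types of set-based systems:

**Dichotomy Theorem.** *For every set functor, every countable closure ordinal is smaller than $\omega^2$. If the functor is finitary, then every formula has a closure ordinal, which is either smaller than $\omega^2$ or equal to $\omega_1$.*

Thus, under finite branching, an inductive property either admits ranking functions into a fixed lexicographic product $\{0,\dots,N\}\times\mathbb N$, or it needs arbitrarily large countable ordinals. For graphs of arbitrary branching we obtain a complete answer (Theorem 4.4):

**Classification Theorem.** *The closure ordinals of the modal $\mu$-calculus are exactly the ordinals $\omega_1\cdot a+\omega\cdot b+c$ with $a,b,c\in\mathbb N$. There is an algorithm that decides whether a formula has a closure ordinal and, if so, computes $a,b,c$.*

In particular, one can decide whether a property obeys Kőnig's lemma, that is, whether its closure ordinal is at most $\omega$. This extends the decidability of boundedness [16, 4], which asks whether the closure ordinal is finite.

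Both results follow from a *transfer theorem* (Theorem 3.4), proved with a finite game. One player builds a coalgebra, and the other challenges lower bounds on the stages of its states. A finite-memory strategy for the challenger gives a small bound on the induction. A strategy for the builder can be run against ordinal counters of any prescribed size.

Extracting a bound from finite memory is an idea of Bojańczyk [5]. A dichotomy game, with separate modes for passing a limit and for making progress, is due to [15]. The game below works directly with alternating automata and arbitrary modalities, and it also handles uncountable limits.

## 2. Preliminaries

We work in ZFC, with coalgebras over the category of sets.

### 2.1. Coalgebras and Liftings

A *coalgebra* for a set functor $H$ is a set $C$ of states with a map $\xi\colon C\to HC$. The functor is *finitary* if every $t\in HW$ lies in the image of $HY$ for some finite $Y\subseteq W$.

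Given a finite set $\mathsf{At}$ of atoms, *graphs* are coalgebras for
$$\mathcal GW=\mathcal P(\mathsf{At})\times\mathcal P(W).$$
Finitely branching graphs are coalgebras for the finitary functor $\mathcal G_\omega$ obtained by allowing only finite subsets of $W$.

Let $Q$ be a finite set. A *monotone lifting* $\delta$ assigns to every set $W$ and every $U\subseteq W\times Q$ a subset $\delta(U)\subseteq HW$. It is monotone in $U$ and natural in $W$: for $f\colon W\to W'$,
$$Hf(t)\in\delta(U')\iff t\in\delta\big((f\times Q)^{-1}[U']\big).$$
We say that $U$ *satisfies* $\delta$ at $t$ if $t\in\delta(U)$. We say that $B$ *blocks* $\delta$ at $t$ if the complement of $B$ does not satisfy $\delta$ at $t$. Both notions are upward closed and invariant under preimages as above. A set is blocking iff it meets every satisfying set.

For graphs we need some further notation. Let $t=(\ell,Y)\in\mathcal GW$.

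- For a non-empty set $I$, put $t\times I=(\ell,Y\times I)\in\mathcal G(W\times I)$.
- For $B,B'\subseteq W\times Q$, let $B\oplus B'\subseteq(W\times2)\times Q$ be the set that equals $B$ on copy $0$ and $B'$ on copy $1$.
- Put $U_v=\{p\mid(v,p)\in U\}$. The *profile* of $U$ at $t$ is $\{U_v\mid v\in Y\}$.

For profiles, write $\mathcal T\sqsubseteq\mathcal T'$ if every member of $\mathcal T$ is contained in a member of $\mathcal T'$, and every member of $\mathcal T'$ contains a member of $\mathcal T$.

**Lemma 2.1.** *Let $H=\mathcal G$. Suppose that the profile of $U$ at $(\ell,Y)$ is $\sqsubseteq$ the profile of $U'$ at $(\ell,Y')$. If $U$ satisfies (blocks) $\delta$ at $(\ell,Y)$, then $U'$ satisfies (blocks) $\delta$ at $(\ell,Y')$.*

*Proof.* Let $R=\{(v,v')\in Y\times Y'\mid U_v\subseteq U'_{v'}\}$. The two projections send $(\ell,R)$ to $(\ell,Y)$ and $(\ell,Y')$. The preimage of $U$ is contained in that of $U'$. Now apply naturality and monotonicity. ∎

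### 2.2. Formulas and Automata

Formulas of the *coalgebraic $\mu$-calculus* [7] are built from variables, finite conjunctions and disjunctions, modalities interpreted by monotone liftings, and the fixed-point operators $\mu$ and $\nu$. For $\mathcal G$, with atoms, negated atoms, $\Box$ and $\Diamond$, this is the modal $\mu$-calculus.

A formula $\varphi$ with the single free variable $X$ defines a monotone operator on the subsets of each coalgebra. Its *stages* are
$$X^0=\emptyset,\qquad X^{\alpha+1}=\varphi(X^\alpha),\qquad X^\lambda=\bigcup_{\alpha<\lambda}X^\alpha\quad(\lambda\text{ a limit}).$$
The *closure ordinal* of $\varphi$ is the least $\alpha$, if any, such that $X^\alpha=X^{\alpha+1}$ in every $H$-coalgebra.

**Example 2.2 (Termination and Fairness).**

1. The formula $\Box X$ has closure ordinal $\omega$ over $\mathcal G_\omega$, by Kőnig's lemma. Over $\mathcal G$ it has none.
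2. The least fixed point of $\nu Z.\,\Box\big((\mathsf e\wedge X)\vee(\neg\mathsf e\wedge Z)\big)$ consists of the states from which every path meets $\mathsf e$ only finitely often. Take an infinite path without $\mathsf e$, and attach to its $n$-th state an $\mathsf e$-state that enters the fixed point at stage $\alpha_n$. The first state of the path then enters after all the $\alpha_n$. Hence no countable ordinal bounds this induction over $\mathcal G_\omega$.

An *automaton* consists of a finite set $Q$ of *locations*, a location $x\in Q$, priorities $\Omega\colon Q\to\mathbb N$, and a monotone lifting $\delta_q$ for each $q\in Q$. We require $\Omega(x)$ to be odd and larger than all other priorities.

On a coalgebra $(C,\xi)$, the automaton defines a game $G_\infty$. At a position $(w,q)\in C\times Q$, Eve chooses a set $U$ that satisfies $\delta_q$ at $\xi(w)$, and Adam picks the next position from $U$. A player who cannot move loses. Eve wins an infinite play iff the largest priority occurring infinitely often is even.

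For $Z\subseteq C$, the game $G(Z)$ has the same rules, except that it stops when Adam picks a position $(v,x)$. Eve then wins iff $v\in Z$. The *operator* of the automaton is
$$\psi(Z)=\{w\mid\text{Eve wins }G(Z)\text{ from }(w,x)\}.$$

Parity games on arbitrary arenas are positionally determined: every position is winning for one player, and each player has a single positional strategy that wins from all of that player's winning positions [18].

At a winning position, the set of all answers of Adam's strategy meets every satisfying set, so it is blocking. Conversely, Adam can *play* a blocking set by always answering inside it.

**Lemma 2.3.** *From a formula $\varphi$ one can compute an automaton whose operator has the same stages as $\varphi$ in every coalgebra.*

*Proof.* Apply the standard translation of formulas into parity automata [12, 10], treating $X$ as an atom. It gives a finite set $Q_0$, a location $q_0$, priorities, and liftings $\delta^0_q\subseteq\delta^1_q$ built from the modalities of $\varphi$. These have the following property: $w\in\varphi(Z)$ iff Eve wins from $(w,q_0)$ the game in which she must satisfy $\delta_q^1$ at states in $Z$ and $\delta^0_q$ elsewhere.

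Let $Q=(Q_0\times\{0,1\})\cup\{x\}$, where $(q,b)$ has the priority of $q$. For $U\subseteq W\times Q$ put
$$U^\flat=\{(v,p)\mid (v,(p,0))\in U,\text{ or both }(v,x)\in U\text{ and }(v,(p,1))\in U\}.$$
Define $\delta_{(q,b)}(U)=\delta^b_q(U^\flat)$ and $\delta_x=\delta_{(q_0,0)}$.

A winning strategy in $G(Z)$ uses $(v,x)$ only for $v\in Z$. It therefore yields a winning strategy in the old game, by playing $U^\flat$ in place of $U$. Conversely, a strategy in the old game is simulated by replacing $(v,p)$ with $(v,(p,0))$ if $v\notin Z$, and with $(v,x)$ and $(v,(p,1))$ if $v\in Z$.

The only difference is that $G(Z)$ uses $\delta^0_{q_0}$ in its first move. Hence $\psi(Z)\subseteq\varphi(Z)\subseteq\psi(Z)\cup Z$. Since stages increase, induction shows that $\varphi$ and $\psi$ have the same stages. ∎

### 2.3. Ranks

Fix an automaton with stages $X^\beta$, and write $G_\beta=G(X^\beta)$. The *rank* $r(w,q)$ is the least $\beta$ such that Eve wins $G_\beta$ from $(w,q)$, or $\infty$ if there is none. Thus
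$$w\in X^\beta\iff r(w,x)<\beta.$$
A play of $G_\beta$ that moves to $(v,p)$ is therefore winning for Eve if $r(v,p)<\beta$, and for Adam if $r(v,p)>\beta$.

**Lemma 2.4.**

1. *Eve wins $G_\infty$ from $(w,q)$ iff $r(w,q)<\infty$.*
2. *If $r(w,q)>\beta$, then $\{(v,p)\mid r(v,p)\ge\beta\}$ blocks $\delta_q$ at $\xi(w)$.*

*Proof.* (1) If the rank is an ordinal, Eve plays a winning strategy for $G_{r(w,q)}$. She restarts with a smaller ordinal at every visit to $x$, so there are only finitely many such visits, and she wins.

If the rank is $\infty$, choose $\beta$ with $X^\beta=X^{\beta+1}$. Adam plays a winning strategy for $G_\beta$. Every position $(v,x)$ that he reaches again has rank $\infty$, and he restarts there. Infinitely many restarts also win for him, by the choice of $\Omega(x)$.

(2) The set contains all answers of a winning strategy for Adam in $G_\beta$. ∎

Call an ordinal $\alpha$ *attained* if some coalgebra has a state $w$ with $\alpha\le r(w,x)<\infty$. The attained ordinals are downward closed, and the closure ordinal is the least ordinal that is not attained.

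## 3. A Transfer Theorem for Ranks

We now show that if certain small ordinals are attained, then so are much larger ones.

**Assumption 3.1.** Throughout this section, we fix a set functor $H$ and an automaton. The *wide* phases introduced below are used only when $H=\mathcal G$.

### 3.1. Phases

A lower bound on a rank is justified differently at a successor, at a limit of countable cofinality, and at a larger limit. We record the current form of justification in a *phase*.

Every phase $\pi$ has a type (*step*, *narrow* or *wide*), a class of *values*, *test ordinals* $\tau(\pi,n)$ for $n\in\mathbb N$, and *followers*. Call the ordinals $\omega_1\cdot a+\omega\cdot b+c$ with $a,b,c\in\mathbb N$ *simple*. In the table, $\gamma$ ranges over simple ordinals. In the first three rows, a non-zero simple ordinal is written as $\gamma$ plus its last summand.

| Phase $\pi$ | Type | Values | $\tau(\pi,n)$ | Followers |
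|---|---|---|---|---|
| $\langle\gamma+1\rangle$ | step | $\gamma+1$ | $\gamma+1$ | $\langle\gamma\rangle$ |
| $\langle\gamma+\omega\rangle$ | narrow | $\gamma+\omega$ | $\gamma+\omega$ | $\mathsf{Fin}_\gamma$ |
| $\langle\gamma+\omega_1\rangle$ | wide | $\gamma+\omega_1$ | $\gamma+\omega_1$ | $\mathsf{Cnt}'_\gamma$ |
| $\mathsf{Fin}_\gamma$ | step | $\gamma+m+1$, $m<\omega$ | $\gamma+n+1$ | $\mathsf{Fin}_\gamma$, $\langle\gamma\rangle$ |
| $\mathsf{Cnt}_\gamma$ | narrow | $\gamma+\eta$, $0<\eta<\omega_1$ | $\gamma+\omega\cdot(n+1)$ | $\mathsf{Cnt}'_\gamma$ |
| $\mathsf{Cnt}'_\gamma$ | step | $\gamma+\eta+1$, $\eta<\omega_1$ | $\gamma+\omega\cdot n+1$ | $\mathsf{Cnt}_\gamma$, $\langle\gamma\rangle$ |
| $\mathsf{All}$ | wide | all non-zero ordinals | $\omega_1\cdot(n+1)$ | $\mathsf{All}'$ |
| $\mathsf{All}'$ | step | all successor ordinals | $\omega_1\cdot n+1$ | $\mathsf{All}$ |

There is also a dummy phase $\langle0\rangle$, whose only value and test ordinal is $0$.

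From each phase, only finitely many phases are reachable through followers. If $\gamma$ is countable, no wide phase is reachable from $\langle\gamma\rangle$, $\mathsf{Fin}_\gamma$ or $\mathsf{Cnt}_\gamma$.

**Remark 3.2.** Every test ordinal of a phase is one of its values. The table also has the following properties.

- **(P1)** Every value $\alpha$ of a step phase $\pi$ is a successor, and $\alpha-1$ is $0$ or a value of a follower. Moreover, $\tau(\pi',n-1)<\tau(\pi,n)$ for every follower $\pi'$ and every $n\ge1$.
- **(P2)** A narrow or wide phase $\pi$ has exactly one follower $\pi^+$, which is a step phase. Every value $\alpha$ of $\pi$ is the supremum of the values $\le\alpha$ of $\pi^+$. If $\pi$ is narrow, there are only countably many such values.
- **(P3)** We have $\tau(\pi,n)=\tau(\pi^+,n)+\omega$ if $\pi$ is narrow, and $\tau(\pi,n)=\tau(\pi^+,n)+\omega_1$ if $\pi$ is wide.

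### 3.2. The Building Game

Fix a phase $\pi_0$. A *mode* is a pair $(\pi,q)$ with $q\in Q$, where $\pi$ is either a special symbol $\star$ or a phase other than $\langle0\rangle$ that is reachable from $\pi_0$. Informally, $(\star,q)$ claims that a rank is not $\infty$, and $(\pi,q)$ claims that it is at least some value of $\pi$.

An *edge* is a pair of modes $((\pi,q),(\pi',p))$ of one of three mutually exclusive kinds:

- a *stay*: $\pi'=\pi$, where $p\ne x$ if $\pi$ is a step phase;
- an *exit*: $\pi$ is narrow or wide, and $\pi'=\pi^+$;
- a *tick*: $\pi$ is a step phase, $\pi'$ is a follower, and $p=x$.

A *layer* is a set of edges. Given a family $(k_v)_{v\in W}$ of layers and a mode $s$, define subsets of $W\times Q$ as follows. The set $\mathrm{Stay}(s)$ consists of all $(v,p)$ such that $k_v$ contains a stay from $s$ to a mode with location $p$. The set $\mathrm{Exit}(s)$ is defined likewise with exits. The set $\mathrm{Tick}(s)$ consists of all $(v,x)$ such that $k_v$ contains every tick leaving $s$.

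A set $K$ of layers is *admissible* for a set $A$ of modes if there are a set $W$, an element $t\in HW$, and layers $k_v\in K$ ($v\in W$) such that every $s=(\pi,q)\in A$ meets the relevant condition:

- **(A1)** For $\pi=\star$: $\mathrm{Stay}(s)$ satisfies $\delta_q$ at $t$.
- **(A2)** For a step phase: $\mathrm{Stay}(s)\cup\mathrm{Tick}(s)$ blocks $\delta_q$ at $t$.
- **(A3)** For a narrow phase: there are sets $B_0\supseteq B_1\supseteq\cdots$, all blocking $\delta_q$ at $t$, with $B_0\subseteq\mathrm{Exit}(s)$ and $\bigcap_mB_m\subseteq\mathrm{Stay}(s)$.
- **(A4)** For a wide phase: $\mathrm{Stay}(s)\oplus(\mathrm{Stay}(s)\cup\mathrm{Exit}(s))$ blocks $\delta_q$ at $t\times2$.

**Construction 3.3 (Building Game).** The game $\mathcal B(\pi_0)$ is played by *Builder* and *Tester*. Its positions are sets of modes. It starts at $A_0=\{(\star,x),(\pi_0,x)\}$, where the second mode is omitted if $\pi_0=\langle0\rangle$. Round $i$ proceeds as follows.

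1. Builder chooses a set $K_i$ that is admissible for $A_i$.
2. Tester chooses a layer $k_i\in K_i$ and *marks* some of its edges with source in $A_i$.
3. The next position $A_{i+1}$ is the set of targets of the marked edges.

A player who cannot move loses.

A *thread* is a sequence $s_j,s_{j+1},\dots$, starting in any round $j$, with $s_i\in A_i$ and $(s_i,s_{i+1})\in k_i$. It is *marked* if all its edges are marked. An infinite thread with finitely many ticks eventually consists of stays, with a constant first component $\pi$. Such a thread is *good* if one of the following holds:

- $\pi$ is narrow;
- $\pi$ is a step or wide phase, and the largest recurring priority is odd;
- $\pi=\star$, and the largest recurring priority is even.

Builder wins an infinite play iff some marked thread has infinitely many ticks, or all infinite threads with finitely many ticks are good.

The arena is finite. The winning condition is $\omega$-regular, since a nondeterministic automaton can guess a thread. By the Büchi–Landweber theorem [6], one player has a finite-memory winning strategy, and the winner can be computed from the arena.

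**Theorem 3.4 (Transfer Theorem).** *The following are equivalent:*

1. *All test ordinals of $\pi_0$ are attained.*
2. *Builder wins $\mathcal B(\pi_0)$.*
3. *All values of $\pi_0$ are attained.*

The implication (3)⇒(1) holds by Remark 3.2. The other two implications are Propositions 3.6 and 3.7.

### 3.3. From Test Ordinals to Strategies

Wide phases need an auxiliary game. Let $H=\mathcal G$, let $(C,\xi)$ be a graph, and let $\theta$ be an ordinal. Put $\mathrm{Low}=\{(v,p)\mid r(v,p)<\theta\}$, and let $\mathrm{High}$ be its complement.

In the game $\Gamma_\theta$, at a position $(w,q)$, Eve chooses a *finite* set $F\subseteq C\times Q$ such that $F\cup\mathrm{Low}$ satisfies $\delta_q$ at $\xi(w)$. Adam picks the next position from $F$. Plays are won as in $G_\infty$.

**Lemma 3.5.**

1. *If $r(w,q)\ge\theta+\omega_1$, then Adam wins $\Gamma_\theta$ from $(w,q)$.*
2. *Suppose that a positional strategy for Adam wins $\Gamma_\theta$ from $(w,q)$, and let $B$ be the set of its answers there. Then $B\oplus(B\cup\mathrm{High})$ blocks $\delta_q$ at $\xi(w)\times2$.*

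*Proof.* (1) Suppose that Eve wins, and fix a positional strategy for her. Only countably many positions are reachable under it, and no play visits $x$ infinitely often. For reachable positions $y$, the recursion
$$\rho(y)=\sup\{\rho(y')+1\mid y'\text{ has location }x\text{ and is reachable from }y\text{ in at least one move}\}$$
therefore defines countable ordinals.

We show $r(y)\le\theta+\rho(y)$ by induction on $\rho(y)$. In $G_{\theta+\rho(y)}$, Eve plays $F\cup\mathrm{Low}$ whenever her strategy prescribes $F$. If Adam moves into $\mathrm{Low}$, she has reached a winning position. If he moves to a position $y'\in F$ with location $x$, then $r(y')\le\theta+\rho(y')<\theta+\rho(y)$, so she wins. Every remaining play is a play of $\Gamma_\theta$, which she wins too. Hence $r(w,q)<\theta+\omega_1$.

(2) Let $N$ be the complement of $B$, and write $\xi(w)=(\ell,Y)$. If the claim fails, then $N\oplus(N\cap\mathrm{Low})$ satisfies $\delta_q$ at $\xi(w)\times2$.

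Choose a finite $Y_0\subseteq Y$ that realizes all the sets $N_v$ with $v\in Y$. Put $F=N\cap(Y_0\times Q)$. Every member of the profile of $N\oplus(N\cap\mathrm{Low})$ is contained in $F_v$ for some $v\in Y_0$. Also, every set $(F\cup\mathrm{Low})_v$ contains $(N\cap\mathrm{Low})_v$.

By Lemma 2.1, $F$ is a legal move for Eve. But $F$ is disjoint from $B$, so Adam's strategy has no answer to it, a contradiction. ∎

**Proposition 3.6.** *If all test ordinals of $\pi_0$ are attained, then Builder wins $\mathcal B(\pi_0)$.*

*Proof.* Suppose instead that Tester has a finite-memory winning strategy. Let $N$ be the number of triples consisting of a memory state, a position and a mode.

*Bounding the ticks.* In a play consistent with this strategy, no marked thread has more than $N$ ticks. Otherwise the same triple occurs immediately before two of its ticks. Builder could then repeat the intervening moves forever, and Tester would repeat hers. This would produce a marked thread with infinitely many ticks, so Builder would win.

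*The invariant.* Choose a coalgebra $(C,\xi)$ and a state $w_0$ with $\tau(\pi_0,N+1)\le r(w_0,x)<\infty$. Fix positional winning strategies in all the games $G_\infty$, $G_\beta$ and $\Gamma_\theta$ on it. Say that a mode $(\pi,q)$ *holds at $w$ with count $n$* if:

- $\pi=\star$, and Eve wins $G_\infty$ from $(w,q)$; or
- $\pi$ is a step or narrow phase, and $r(w,q)\ge\tau(\pi,n)$; or
- $\pi$ is wide, and Adam wins $\Gamma_{\tau(\pi^+,n)}$ from $(w,q)$.

By (P3) and Lemma 3.5(1), the inequality $r(w,q)\ge\tau(\pi,n)$ also suffices in the wide case.

Builder maintains a state $w_i$ and counts $n_i(s)\in\{1,\dots,N+1\}$ such that each $s\in A_i$ holds at $w_i$ with count $n_i(s)$. Initially all counts are $N+1$. The invariant then holds by the choice of $w_0$ and Lemma 2.4(1).

*Builder's move.* For each $v\in C$, Builder forms a layer $k_v$. For $s=(\pi,q)\in A_i$ with count $n$, it contains the following edges from $s$ to modes with location $p$.

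- If $\pi=\star$: the stay, if $(v,p)$ belongs to Eve's chosen set at $(w_i,q)$ in $G_\infty$.
- If $\pi$ is a step phase, let $B$ be the set of Adam's answers at $(w_i,q)$ in $G_{\tau(\pi,n)-1}$. For $(v,p)\in B$, include the stay if $p\ne x$, and all ticks if $p=x$.
- If $\pi$ is narrow, let $\theta=\tau(\pi^+,n)$. Include the exit if $r(v,p)\ge\theta$, and the stay if $r(v,p)\ge\theta+\omega$.
- If $\pi$ is wide, let $\theta=\tau(\pi^+,n)$. Include the exit if $r(v,p)\ge\theta$, and the stay if $(v,p)$ is one of Adam's answers at $(w_i,q)$ in $\Gamma_\theta$.

The set $K_i=\{k_v\mid v\in C\}$ is admissible, with $W=C$ and $t=\xi(w_i)$. Conditions (A1) and (A2) are immediate. For (A3), take $B_m=\{(v,p)\mid r(v,p)\ge\theta+m\}$ and use (P3) and Lemma 2.4(2). Condition (A4) is Lemma 3.5(2).

By construction and (P3), the target of every stay or exit from $s$ in $k_v$ holds at $v$ with count $n$. By (P1), the target of every tick holds at $v$ with count $n-1$.

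When Tester chooses a layer, Builder picks a state $w_{i+1}$ having that layer. For $s'\in A_{i+1}$, consider *all* edges $(s,s')$ of the layer, marked or not. Let $n_{i+1}(s')$ be the maximum, over these edges, of $n_i(s)-1$ for a tick and $n_i(s)$ otherwise.

An edge attaining the maximum shows that $s'$ holds with this count. The count is at least $1$, because $s'$ ends a marked thread that starts in round $0$ and has at most $N$ ticks. So the invariant is preserved.

*Builder wins.* Consider an infinite thread with finitely many ticks. After its last tick, its counts are non-decreasing and bounded, so they are eventually constant. Its first component is eventually constant too.

If that component is narrow, the thread is good. Otherwise, from some point on the thread follows one fixed positional winning strategy: Eve's in $G_\infty$, or Adam's in a fixed $G_\beta$ or $\Gamma_\theta$. So it is good in these cases as well. Builder therefore wins the play, a contradiction. ∎

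### 3.4. From Strategies to Coalgebras

**Proposition 3.7.** *If Builder wins $\mathcal B(\pi_0)$, then every value $\alpha_0$ of $\pi_0$ is attained.*

*Proof.* Fix a winning strategy for Builder. For every admissible move, fix witnesses $W$, $t$, $(k_v)$, together with the sets $B_m$ for each narrow mode.

If a wide phase is reachable from $\pi_0$, let $I=\{\eta\mid\eta\le\alpha_0\}$. Otherwise let $I=\{0\}$, and identify $t\times I$ with $t$. In both cases, satisfying and blocking sets at $t$ pull back to such sets at $t\times I$.

For every narrow phase $\pi$ and every value $\alpha$ of $\pi$, use (P2) to fix a surjection $e_{\pi,\alpha}$ from $\omega$ onto the set of values $\le\alpha$ of $\pi^+$.

*The coalgebra.* We build a tree. Each node $u$ carries a finite play consistent with Builder's strategy, ending in a position $A_u$. It also assigns a *label* to every mode in $A_u$. The label of $(\star,q)$ is $0$. The label of any other mode $(\pi,q)$ is a value of $\pi$ that is at most $\alpha_0$. At the root, $(\pi_0,x)$ has label $\alpha_0$.

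For $j<\omega$, let $F(u,j)$ be the set of all ordinals $e_{\pi,\alpha}(m)$ such that $m\le j$ and some mode with narrow phase $\pi$ has label $\alpha$ at $u$ or at an ancestor of $u$. This set is finite.

Let $W,t,(k_v)$ witness Builder's next move at $u$. Give $u$ one child for each $(v,\eta)\in W\times I$. Let $\xi(u)$ be the image of $t\times I$ under the inclusion of these children into the tree.

Consider an edge in $k_v$ from a mode $s=(\pi,q)\in A_u$ with label $\alpha$ to a mode $(\pi',p)$. At the child $(v,\eta)$, this edge may *offer* a label to its target:

- A stay offers $\alpha$.
- A tick offers $\alpha-1$, provided that this is a value of $\pi'$.
- An exit from a wide phase offers $\eta$, provided that $\eta\le\alpha$ and $\eta$ is a value of $\pi^+$.
- An exit from a narrow phase makes an offer if $(v,p)\in B_0$. Let $j$ be the largest $m$ with $(v,p)\in B_m$, or the depth of $u$ if there is no largest one. The edge offers the largest value of $\pi^+$ in $F(u,j)$ that is at most $\alpha$.

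Every mode that receives an offer takes the largest one as its label. The play at the child is obtained by letting Tester choose $k_v$ and mark, for each such mode, one edge making the largest offer. This completes the construction.

Every infinite branch of the tree is a play won by Builder. Along a marked thread, labels never increase, and they strictly decrease at ticks. So no marked thread has infinitely many ticks. The winning condition now gives:

$$\text{On every branch, all infinite threads without ticks are good.}\tag{$*$}$$

*The rank of the root is not $\infty$.* In $G_\infty$, at a position $(u,q)$ with $(\star,q)\in A_u$, Eve plays the pullback of $\mathrm{Stay}(\star,q)$. This is legal by (A1), and the next position is again of this form. She wins by $(*)$. Now apply Lemma 2.4(1).

*The rank of the root is at least $\alpha_0$.* We prove the following by induction on $\beta$, for all nodes $u$ and all modes $(\pi,q)\in A_u$ with $\pi\neq\star$:

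$$\text{If }(\pi,q)\text{ has a label }\alpha>\beta\text{ at }u,\text{ then }r(u,q)>\beta.$$

By the induction hypothesis, any label $\ge\beta$ implies rank $\ge\beta$. Hence Adam wins $G_\beta$ whenever it stops at a position $(u',x)$ such that some mode $(\pi',x)$ with $\pi'\ne\star$ has a label $\ge\beta$ at $u'$. We describe his strategy for each type of phase. In every case he keeps the label of the current mode at least $\alpha$ while he remains in phase $\pi$.

1. *Step phases.* Adam plays the pullback of the blocking set in (A2). A move to a location $p\ne x$ follows a stay, and he continues.

   Suppose that he moves to $x$ from a mode with label $\alpha'\ge\alpha$. If $\beta=0$, he wins because $X^0=\emptyset$. Otherwise $\alpha'-1\ge\beta>0$. By (P1), some tick offers $\alpha'-1$, and he wins by the induction hypothesis.

   An infinite play follows a thread of stays, so he wins it by $(*)$.

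2. *Wide phases.* By (P2), choose a value $\eta_0$ of $\pi^+$ with $\beta<\eta_0\le\alpha$. Adam plays the set consisting of $\mathrm{Stay}$ on all copies, together with $\mathrm{Exit}$ on copy $\eta_0$. This set is blocking by (A4) and naturality, applied to the surjection $I\to2$ that sends exactly $\eta_0$ to $1$.

   If his move follows an exit on copy $\eta_0$, the target has a label $\ge\eta_0>\beta$, and he wins by case 1. Otherwise the move follows a stay. If it reaches $x$, he wins by the induction hypothesis, and if not, he continues. He wins infinite plays by $(*)$.

3. *Narrow phases.* By (P2), choose $m$ with $e_{\pi,\alpha}(m)>\beta$. This ordinal belongs to $F(u',j)$ for all $j\ge m$ and all nodes $u'$ in the subtree rooted at $u$. At each such node $u'$ that the play visits, Adam plays the pullback of the set $B_m$ for the current mode.

   Suppose that the chosen pair lies outside $\bigcap_jB_j$, or that $u'$ has depth at least $m$. Then the exit offers at least $e_{\pi,\alpha}(m)>\beta$, and he wins by case 1.

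   Otherwise the move follows a stay. If it reaches $x$, he wins by the induction hypothesis, and if not, he continues. Since the depth increases, this can happen at most $m$ times.

This proves the claim. Applied to the root, it shows that $\alpha_0$ is attained. ∎

## 4. Applications of the Transfer Theorem

By Lemma 2.3, Theorem 3.4 applies to every formula.

### 4.1. Coalgebras for Set Functors

**Theorem 4.1 (Dichotomy Theorem).** *Let $H$ be a set functor and $\varphi$ a formula of the coalgebraic $\mu$-calculus.*

1. *If $\varphi$ has a countable closure ordinal, then that ordinal is smaller than $\omega^2$.*
2. *If $H$ is finitary, then $\varphi$ has a closure ordinal, which is either smaller than $\omega^2$ or equal to $\omega_1$.*

*Proof.* (1) Suppose that every ordinal below $\omega^2$ is attained. Then all test ordinals of $\mathsf{Cnt}_0$ are attained. No wide phase is reachable from $\mathsf{Cnt}_0$, so Theorem 3.4 applies, and every countable ordinal is attained.

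(2) Since $H$ is finitary, every state lies in a countable subcoalgebra. Formulas are invariant under coalgebra morphisms, so the stages of a subcoalgebra are the restrictions of the stages of the whole. In a countable coalgebra, the stages stabilize at a countable ordinal. Hence $\omega_1$ is not attained, and (1) gives the result. ∎

The closure ordinal is computable under a usual effectiveness condition. Say that *one-step satisfiability is decidable* if there is an algorithm for the following problem. The input is a finite set $K$ and finitely many requirements of the form "$U$ satisfies $\delta$" or "$U$ blocks $\delta$", with $U\subseteq K\times Q$ and $\delta$ built from the modalities. The question is whether some $t\in HK$ meets all requirements.

This condition holds for finitely branching graphs, by exhaustive search. It also holds for finitely supported probability distributions with rational threshold modalities, by linear arithmetic.

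**Theorem 4.2.** *If $H$ is finitary and one-step satisfiability is decidable, then the closure ordinal of a formula is computable.*

*Proof.* Every $t\in HW$ comes from a finite subset $Y\subseteq W$, and a descending sequence of subsets of $Y\times Q$ stabilizes. So (A3) is equivalent to the requirement that $\mathrm{Stay}(s)\cap\mathrm{Exit}(s)$ blocks $\delta_q$.

All sets occurring in the conditions are then preimages along $v\mapsto k_v$. By naturality we may take $W=K$. Thus admissibility is decidable, and so is the winner of every building game without wide phases.

If Builder wins $\mathcal B(\mathsf{Cnt}_0)$, the closure ordinal is $\omega_1$. Otherwise it is below $\omega^2$. In that case, find the least $b$ such that Tester wins $\mathcal B(\mathsf{Fin}_{\omega\cdot b})$. Then find the least $c$ such that she wins $\mathcal B(\langle\omega\cdot b+c\rangle)$. By Theorem 3.4, the least ordinal that is not attained is $\omega\cdot b+c$. ∎

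### 4.2. Graphs

For $H=\mathcal G$ all phases are available. We first check that the games remain effective.

**Lemma 4.3.** *For the modal $\mu$-calculus over $\mathcal G$, admissibility is decidable.*

*Proof.* Consider the following replacement for (A3):

- **(A3′)** $(\mathrm{Stay}(s)\cap\mathrm{Exit}(s))\oplus\mathrm{Exit}(s)$ blocks $\delta_q$ at $t\times2$.

Suppose that (A3) holds at $t=(\ell,Y)$, and put $B=\bigcap_mB_m$. Choose finitely many $v\in Y$ that realize all the sets $B_v$. Then choose $m$ such that $(B_m)_v=B_v$ for these $v$. The profile of $B_m$ is $\sqsubseteq$ the profile of the set in (A3′). So (A3′) holds by Lemma 2.1.

Conversely, suppose that (A3′) holds for all narrow modes. Pass to $W\times\omega$ and $t\times\omega$, giving $(v,j)$ the layer $k_v$. This preserves (A1), (A2) and (A4). Condition (A3) now holds with
$$B_m=\{((v,j),p)\mid(v,p)\in\mathrm{Exit}(s),\text{ and }(v,p)\in\mathrm{Stay}(s)\text{ or }j>m\},$$
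because each $B_m$ has the profile of the set in (A3′).

Thus (A3) may be replaced by (A3′). The resulting conditions depend only on $\ell$ and $\{k_v\mid v\in Y\}$, for which there are finitely many possibilities. ∎

**Theorem 4.4 (Classification Theorem).** *An ordinal is the closure ordinal of a formula of the modal $\mu$-calculus iff it has the form $\omega_1\cdot a+\omega\cdot b+c$ with $a,b,c\in\mathbb N$. It is decidable whether a formula has a closure ordinal, and if it does, $a,b,c$ are computable.*

*Proof.* Gouveia and Santocanale [11], building on [8], proved that every finite sum of the ordinals $0,1,\omega,\omega_1$ is a closure ordinal. This gives one direction.

For the other, let $\kappa$ be a closure ordinal. Not all values of $\mathsf{All}$ are attained. By Theorem 3.4, some $\omega_1\cdot(n+1)$ is not attained. Hence $\kappa=\omega_1\cdot a+\eta$ with $a\in\mathbb N$ and $\eta$ countable.

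If $\eta\ge\omega^2$, then all test ordinals of $\mathsf{Cnt}_{\omega_1\cdot a}$ are attained. So all its values are attained, including $\kappa$, which is impossible. Therefore $\eta=\omega\cdot b+c$ for some $b,c\in\mathbb N$.

By Lemma 4.3, we can compute the winner of every building game. By Theorem 3.4, a closure ordinal exists iff Tester wins $\mathcal B(\mathsf{All})$. If she does, find successively:

1. the least $a$ such that Tester wins $\mathcal B(\mathsf{Cnt}_{\omega_1\cdot a})$;
2. the least $b$ such that she wins $\mathcal B(\mathsf{Fin}_{\omega_1\cdot a+\omega\cdot b})$;
3. the least $c$ such that she wins $\mathcal B(\langle\omega_1\cdot a+\omega\cdot b+c\rangle)$.

Tester wins the games for $\mathsf{Cnt}_\gamma$, $\mathsf{Fin}_\gamma$ and $\langle\gamma\rangle$ iff $\kappa<\gamma+\omega_1$, $\kappa<\gamma+\omega$ and $\kappa\le\gamma$, respectively. So the three searches terminate and return the coefficients of $\kappa$. ∎

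Formulas with closure ordinal at most $\omega$ are called *constructive* [9]. Theorems 4.2 and 4.4 give:

**Corollary 4.5 (Deciding Kőnig's Lemma).** *It is decidable whether a modal fixed-point formula reaches its least fixed point in at most $\omega$ steps on all finitely branching graphs. The same holds for the class of all graphs.*

**Remark 4.6.** The uncountable part of the classification does not extend to all functors. For every infinite regular cardinal $\kappa$, the formula $\Box X$ has closure ordinal $\kappa$ over graphs in which each state has fewer than $\kappa$ successors. The countable part, Theorem 4.1(1), holds without any assumption on the functor.

## 5. Conclusion and Future Work

We have determined how far an inductive property can depart from Kőnig's lemma. For every set functor, an induction that has a countable bound has a bound $\omega\cdot N$ with $N$ finite. For graphs, the closure ordinals are exactly the finite sums of $1$, $\omega$ and $\omega_1$, and they are computable. Both results come from one finite game that relates small test ordinals to transfinite ranks.

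Our results concern coalgebras over sets. We do not know whether a similar dichotomy holds for nominal or convex transition systems, to which the Kőnig lemma of [17] applies. There, predicates at successor states need not be summarized by finitely many layers.

Two further questions remain. We have not determined the complexity of computing closure ordinals. Also, with backward modalities every ordinal below $\omega^\omega$ is a closure ordinal [14], so an upper bound for the two-way $\mu$-calculus would need a game with more structure.
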